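# Stretching and amenability in mapping class groups of minimal shift spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mapping class group of a shift space is the group of its self flow equivalences, taken up to isotopy. We study this group for minimal shifts, with no prescribed bound on their complexity. We show that the stabilizer of an ergodic measure is amenable as soon as the points which belong to asymptotic pairs form a null set. The proof uses return words to build an action with finite stabilizers and almost invariant probability measures. We then prove a dichotomy which holds for every minimal shift, whatever its entropy: either the shift is flow equivalent to a primitive substitution shift, or every finitely generated group of flow codes stretches orbits subexponentially. As a consequence, the mapping class group is amenable whenever there are at most countably many ergodic measures and asymptotic pairs are negligible for each of them. This applies to all shifts of finite topological rank and to all regular Toeplitz shifts, whose complexity may exceed any given subexponential function.

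## 1. Introduction

Flow equivalence became a combinatorial subject in the 70s, when Parry and Sullivan [14] described it by means of conjugacies between induced systems. The corresponding symmetry group of a shift space $X$ is its *mapping class group* $\mathcal M(X)$, the group of isotopy classes of orientation preserving homeomorphisms of the suspension of $X$. Boyle and Chuysurichay [4] showed that it is very large for nontrivial irreducible shifts of finite type. They asked whether low complexity constrains it, as it constrains the automorphism group [4, Question 3.9].

For automorphism groups of minimal shifts, a basic constraint is amenability. Cyr and Kra [5] proved it for stretched exponential complexity with exponent less than $1/2$. Less is known about $\mathcal M(X)$, which contains the quotient of the automorphism group by the shift. Schmieding and Yang [16] proved that it is finite-by-$\mathbb Z$ for primitive substitution shifts. They also proved that it is virtually abelian when the complexity function satisfies $\liminf p(n)/n<\infty$ and the dimension group has no infinitesimals. Counting arguments for automorphisms do not carry over directly, because a flow equivalence changes the length of a word by an amount which depends on the word.

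In the present paper we replace complexity bounds by a condition on invariant measures. Call a point $x\in X$ *branching* if some other point of $X$ coincides with $x$ on a left or right half-line. Call an invariant measure *non-branching* if the branching points form a null set. Such a measure has zero entropy, since almost every point is determined by its past. The group $\mathcal M(X)$ permutes the ergodic measures (Section 2.2), and our first result concerns the stabilizers of this action. All minimal shifts in this paper are assumed infinite.

**Theorem 1.1.** *Let $X$ be a minimal shift space with a non-branching ergodic measure $\mu$. The stabilizer of $\mu$ in $\mathcal M(X)$ is amenable.*

The idea is that a long random word extends uniquely on both sides for some distance. A flow equivalence therefore carries its return words to the return words of another word, which is again essentially random. Words with long unique extensions already play a central role in [5]. The finiteness argument of Lemma 3.1 is a flow version of the one used there.

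To pass from a stabilizer to the whole group, we need to control how much flow equivalences can stretch orbits. Every mapping class has a *regular* representative (Section 2.1). Given a finite set $\mathcal F$ of regular self flow equivalences, let $D_{\mathcal F}(n)$ be the supremum of the lengths of the images of unit orbit segments under products of $n$ elements of $\mathcal F$. Our second result makes no assumption on entropy or on invariant measures.

**Theorem 1.2.** *Let $X$ be a minimal shift space. The following conditions are equivalent.*

1. *Some finite set $\mathcal F$ of regular self flow equivalences of $X$ satisfies $\limsup D_{\mathcal F}(n)^{1/n}>1$.*
2. *The shift $X$ is flow equivalent to a primitive substitution shift.*

This extends a theorem of Durand, Ormes and Petite [8] on shifts which are conjugate to one of their induced systems. In condition (1), the stretching may come from unrelated products, at unrelated points. We show that it nonetheless produces a single map to which their theorem applies. Combining the two results gives our main theorem.

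**Theorem 1.3.** *Let $X$ be a minimal shift space with at most countably many ergodic measures, all of them non-branching. Then $\mathcal M(X)$ is amenable. If there are only finitely many ergodic measures, it suffices that one of them be non-branching.*

In particular, $\mathcal M(X)$ is amenable for every minimal shift of finite topological rank and for every regular almost automorphic shift. The second family contains shifts whose complexity eventually exceeds any prescribed subexponential function (Example 6.3). We do not settle the case of arbitrary minimal shifts of zero entropy. Remark 3.5 locates the obstacle.

The paper is organized as follows. Section 2 contains preliminaries on flow equivalences and invariant measures. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5 respectively, and Section 6 is devoted to examples.

## 2. Symbolic dynamics and flow equivalence

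Let $A$ be a finite alphabet and let $X\subseteq A^{\mathbb Z}$ be a minimal shift space, with shift map $S$. Its *suspension* $Y$ is the quotient of $X\times\mathbb R$ by the relation $(Sx,t)\sim(x,t+1)$. We view $X$ as a subset of $Y$ and write the translation flow as $(y,t)\mapsto y+t$. This flow is minimal and has no periodic orbit.

A *flow equivalence* is a homeomorphism $f$ between two suspensions which maps orbits onto orbits and preserves their orientation. It determines increasing homeomorphisms $\alpha_f(y,\cdot)$ of $\mathbb R$ by
$$f(y+t)=f(y)+\alpha_f(y,t).$$
We have $\alpha_{gf}(y,t)=\alpha_g(f(y),\alpha_f(y,t))$.

Let $\mathcal H$ be the group of flow equivalences $Y\to Y$, and let $\mathcal H_0$ be the normal subgroup of those isotopic to the identity. Then $\mathcal M(X)=\mathcal H/\mathcal H_0$, a countable group. Since $X$ is minimal, the following conditions on $f\in\mathcal H$ are equivalent [16, Sections 2 and 3]:

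- $f$ belongs to $\mathcal H_0$;
- $f$ maps every orbit to itself;
- $f(y)=y+\eta(y)$ for some continuous function $\eta\colon Y\to\mathbb R$.

### 2.1. Regular flow equivalences

Define $c\colon Y\to A\times[0,1)$ by $c(x+t)=(x_0,t)$ for $x\in X$ and $0\le t<1$. Two points $y,z\in Y$ *agree on* a set $I\subseteq\mathbb R$ if $c(y+t)=c(z+t)$ for every $t\in I$. Points which agree on $\mathbb R$ are equal.

A flow equivalence $f$ has *radius* $R$ if $c(f(y))=c(f(z))$ whenever $y$ and $z$ agree on $[-R,R]$. We say that $f$ is *regular* if:

- both $f$ and $f^{-1}$ have a radius;
- the function $\alpha_f$ is continuous;
- for some $K\geq 1$, all the maps $\alpha_f(y,\cdot)$ are piecewise linear with slopes in $[1/K,K]$.

Inverses of regular maps are regular, and so are composites. Indeed, if $f$ has constants $R$ and $K$, and $g$ has radius $R'$, then $gf$ has radius $R+KR'$. We denote by $\mathcal G$ the group of regular elements of $\mathcal H$.

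By the Parry–Sullivan theorem ([14], see also [3, Section 4]), every flow equivalence between minimal shifts is isotopic to a *flow code*. This is a map obtained from a conjugacy between the first return maps on two clopen sets, extended linearly along the orbit segments between consecutive returns. The return times are locally constant, and the conjugacy and its inverse are uniformly continuous. Hence flow codes are regular, and $\mathcal G$ maps onto $\mathcal M(X)$.

**Lemma 2.1.** *Let $f\in\mathcal G$ have radius $R$, and let $a\le0\le b$. If $y$ and $z$ agree on $[a-R,b+R]$, then $\alpha_f(y,t)=\alpha_f(z,t)$ for all $t\in[a,b]$. Moreover $f(y)$ and $f(z)$ agree on $[\alpha_f(y,a),\alpha_f(y,b)]$.*

*Proof.* For $t\in[a,b]$, the points $y+t$ and $z+t$ agree on $[-R,R]$, so
$$c\big(f(y)+\alpha_f(y,t)\big)=c\big(f(z)+\alpha_f(z,t)\big).$$
Comparing second coordinates at times $t$ and $0$ shows that $\alpha_f(y,t)-\alpha_f(z,t)$ is an integer. This difference is continuous in $t$ and vanishes at $0$, so it vanishes on $[a,b]$. Both claims follow. ∎

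### 2.2. The action on invariant measures

We identify the shift-invariant probability measures on $X$ with the flow-invariant probability measures on $Y$. They form a compact convex set $\mathcal I$. We denote by $\mathcal E$ the subset of ergodic measures.

For $f\in\mathcal G$, let $f'(y)$ be the right derivative of $\alpha_f(y,\cdot)$ at $0$, so that $\alpha_f(y,t)=\int_0^tf'(y+s)\,ds$. For $\mu\in\mathcal I$, set
$$\lambda_f(\mu)=\int f'\,d\mu=\int\alpha_f(y,1)\,d\mu(y),\qquad f\mu=\frac{f_*(f'\mu)}{\lambda_f(\mu)}.$$
Let $\psi$ be continuous on $Y$ and let $T>0$. The invariance of $\mu$ and a change of variable give
$$\int\psi\,df_*(f'\mu)=\frac1T\int_Y\int_0^{\alpha_f(y,T)}\psi(f(y)+u)\,du\,d\mu(y).\tag{2.1}$$

We draw three consequences.

- Replacing $\psi$ by a translate changes the inner integral by an amount bounded independently of $T$. Hence $f\mu\in\mathcal I$.
- The inner integral is continuous in $y$. Hence $\mu\mapsto f\mu$ is continuous.
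- If $f(y)=y+\eta(y)$, then the inner integral differs from $\int_0^T\psi(y+u)\,du$ by a bounded amount. Hence $f_*(f'\mu)=\mu$.

With the chain rule, this shows that $\mathcal M(X)$ acts on $\mathcal I$ by homeomorphisms, that $\lambda_f$ depends only on the class of $f$, and that
$$\lambda_{gf}(\mu)=\lambda_g(f\mu)\,\lambda_f(\mu).\tag{2.2}$$
The action preserves $\mathcal E$, because $f$ preserves the family of flow-invariant sets and $f'>0$. The same construction between two different suspensions shows that unique ergodicity is invariant under flow equivalence.

## 3. Return words and stabilizers of measures

In Section 3.1 we define a set on which $\mathcal M(X)$ acts with finite stabilizers. In Section 3.2 we construct almost invariant probability measures on this set and prove Theorem 1.1.

### 3.1. Derived sections

For $y\in Y$ and $\ell>0$, let $Z(y,\ell)$ be the set of points which agree with $y$ on $[0,\ell]$. It is a translate of the cylinder of $X$ defined by some word $w$. The first return time $r$ of the flow to $Z(y,\ell)$ takes integer values, and it is bounded by minimality.

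Let $\mathcal P(y,\ell)$ be the finite partition of $Z(y,\ell)$ in which $z$ and $z'$ are equivalent when $r(z)=r(z')$ and they agree on $[0,r(z)]$. Its classes correspond to the return words to $w$. The itineraries of the return map in this partition are the derived sequences of Durand [7].

The group $\mathcal H$ acts on pairs formed by a subset of $Y$ and a partition of that subset. Let $\mathcal D$ be the set of $\mathcal H_0$-orbits of the pairs $f(Z(y,\ell),\mathcal P(y,\ell))$, where $f\in\mathcal H$, $y\in Y$ and $\ell>0$. Since $\mathcal H_0$ is normal, $\mathcal M(X)$ acts on $\mathcal D$. We write $\Delta(y,\ell)\in\mathcal D$ for the class of $(Z(y,\ell),\mathcal P(y,\ell))$. Translations belong to $\mathcal H_0$, so $\Delta(y,\ell)$ depends only on $w$. In particular $\Delta$ is measurable and takes countably many values.

**Lemma 3.1.** *The action of $\mathcal M(X)$ on $\mathcal D$ has finite stabilizers.*

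*Proof.* Every orbit contains a point $\Delta(y,\ell)$, so it suffices to consider such a point. Write $(Z,\mathcal P)$ for the corresponding pair. A mapping class which fixes $\Delta(y,\ell)$ has a representative $f$ which preserves $Z$ and permutes the classes of $\mathcal P$. It is therefore enough to show that $f\in\mathcal H_0$ when this permutation is trivial.

The restriction of $f$ to $Z$ commutes with the return map. Thus for $z\in Z$, the points $z$ and $f(z)$ have the same two-sided itinerary in $\mathcal P$. They agree on $\mathbb R$, so $f(z)=z$. Every orbit meets $Z$, hence $f$ maps every orbit to itself. ∎

We say that the pair $(y,\ell)$ is *$R$-rigid* if every point of $Z(y,\ell)$ agrees with $y$ on $[-R,\ell+R]$. For $f\in\mathcal G$, we set
$$\hat f(y,\ell)=\big(f(y),\alpha_f(y,\ell)\big).$$

**Lemma 3.2.** *Let $(y,\ell)$ be $R$-rigid.*

1. *For all $a,b\in[0,R]$, we have $\Delta(y-a,\ell+a+b)=\Delta(y,\ell)$.*
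2. *Let $f\in\mathcal G$ be such that $f$ and $f^{-1}$ have radius $R$. If $\hat f(y,\ell)$ is also $R$-rigid, then $\Delta(\hat f(y,\ell))=f\Delta(y,\ell)$.*

*Proof.* Let $Z=Z(y,\ell)$.

(1) By rigidity, $Z(y-a,\ell+a+b)=Z-a$. Two points of $Z$ with the same return time $r$ automatically agree on $[-a,0]$ and on $[r-a,r]$. Thus they agree on $[0,r]$ if and only if they agree on $[-a,r-a]$. This means that translation by $-a$ also matches the two partitions.

(2) Let $Z'=Z(\hat f(y,\ell))$. A point of $Z$ agrees with $y$ on $[-R,\ell+R]$, so $f(Z)\subseteq Z'$ by Lemma 2.1. The same argument for $f^{-1}$ gives $f(Z)=Z'$.

Let $z,z'\in Z$ be equivalent, with return time $r$. By rigidity they agree on $[-R,r+R]$. Lemma 2.1 gives $\alpha_f(z,r)=\alpha_f(z',r)$, and these numbers are the return times of $f(z)$ and $f(z')$ to $Z'$. The lemma also shows that $f(z)$ and $f(z')$ agree from time $0$ until this return, so they are equivalent. By symmetry, $f$ matches the two partitions. ∎

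### 3.2. Almost invariant measures

Fix a non-branching ergodic measure $\mu$.

**Lemma 3.3.** *For every $R>0$, the measure of the set of points $y$ such that $(y,\ell)$ is not $R$-rigid tends to $0$ as $\ell\to\infty$.*

*Proof.* Let $E^-_\ell$ be the set of $y$ for which some point agrees with $y$ on $[0,\ell]$ but not on $[-R,0]$. Let $E_\ell^+$ be the set of $y$ for which some point agrees with $y$ on $[-\ell,0]$ but not on $[0,R]$.

Both sets decrease with $\ell$. By compactness of $X$, every point of $\bigcap_\ell E_\ell^-$ or $\bigcap_\ell E_\ell^+$ lies on the orbit of a branching point. Hence $\mu(E_\ell^\pm)\to0$. The set in the statement is contained in $E_\ell^-\cup(E_\ell^+-\ell)$, and $\mu$ is invariant. ∎

Let $m_n$ be the product of $\mu$ with the uniform probability measure on $(0,n]$, and let $\pi_n$ be the image of $m_n$ under $\Delta$. Thus $\pi_n$ is a probability measure on $\mathcal D$. The second step of the next proof averages slopes along orbits, in the manner of the ironing procedure of Kwapisz [12].

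**Proposition 3.4.** *If $f\in\mathcal G$ satisfies $f\mu=\mu$ and $\lambda_f(\mu)=1$, then $\|f\pi_n-\pi_n\|_1\to0$.*

*Proof.* Let $R$ be a radius for $f$ and $f^{-1}$, and suppose that $1/K\le f'\le K$. By the ergodic theorem,
$$\alpha_f(y,t)/t\to1\quad\text{as }t\to\infty,\tag{3.1}$$
almost everywhere and in $L^1(\mu)$. Put
$$J(y,\ell)=f'(y)\,f'(y+\ell).$$
All the error terms below are uniform over functions with values in $[0,1]$.

*Step 1: change of variables.* The hypotheses say that $\mu=f_*(f'\mu)$. Let $\ell_n(y)$ be defined by $\alpha_f(y,\ell_n(y))=n$. For measurable $\Phi\colon Y\times(0,\infty)\to[0,1]$, we get
$$\int\Phi\,dm_n=\frac1n\int_Y\int_0^{\ell_n(y)}\Phi(\hat f(y,\ell))\,J(y,\ell)\,d\ell\,d\mu(y).$$
The ratio $\ell_n/n$ is at most $K$, and it tends to $1$ almost everywhere by (3.1). Therefore
$$\int\Phi\,dm_n=\int(\Phi\circ\hat f)\,J\,dm_n+o(1).\tag{3.2}$$

Let $N$ be the set of pairs which are not $R$-rigid. Lemma 3.3 gives $m_n(N)\to0$. Applying (3.2) to the indicator function of $N$, and using $J\ge K^{-2}$, we also get $m_n(\hat f^{-1}N)\to0$. Outside $N\cup\hat f^{-1}N$, Lemma 3.2(2) gives $\Delta\circ\hat f=f\Delta$. Hence (3.2) yields, for every $F\colon\mathcal D\to[0,1]$,
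$$\int F(\Delta)\,dm_n=\int F(f\Delta)\,J\,dm_n+o(1).\tag{3.3}$$

*Step 2: removing the factor $J$.* Fix $T>0$. For $a,b\in[0,T]$, consider the map
$$\tau_{a,b}(y,\ell)=(y-a,\ell+a+b).$$
Since $\mu$ is invariant, the image of $m_n$ under $\tau_{a,b}$ is at distance at most $4T/n$ from $m_n$ in total variation norm. By Lemma 3.2(1), we have $\Delta\circ\tau_{a,b}=\Delta$ on the set of $T$-rigid pairs, whose $m_n$-measure tends to $1$. Thus for $G\colon\mathcal D\to[0,1]$,
$$\int G(\Delta)\,J\,dm_n=\int G(\Delta(y,\ell))\,f'(y-a)\,f'(y+\ell+b)\,dm_n+o(1),$$
uniformly in $a$ and $b$.

Average over $a,b\in[0,T]$, and write $u_T(y)=\alpha_f(y,T)/T$. We obtain
$$\int G(\Delta)\,J\,dm_n=\int G(\Delta(y,\ell))\,u_T(y-T)\,u_T(y+\ell)\,dm_n+o(1).$$
For every $\ell$, the invariance of $\mu$ and the bound $u_T\le K$ give
$$\int|u_T(y-T)\,u_T(y+\ell)-1|\,d\mu(y)\le(K+1)\,\|u_T-1\|_{L^1(\mu)}.$$
The right side tends to $0$ as $T\to\infty$, by (3.1). Letting first $n$ and then $T$ tend to infinity, we conclude that
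$$\int G(\Delta)\,J\,dm_n=\int G(\Delta)\,dm_n+o(1).\tag{3.4}$$

Finally, take $G(d)=F(fd)$ and combine (3.3) with (3.4). This gives $\int F\,d\pi_n=\int F\,d(f\pi_n)+o(1)$, uniformly in $F$, which is the claim. ∎

*Proof of Theorem 1.1.* By (2.2), the map $f\mapsto\lambda_f(\mu)$ is a morphism from the stabilizer of $\mu$ to the positive reals. Its image is abelian, so it suffices to show that its kernel $\Gamma$ is amenable.

Choose a point $d_0$ in each $\Gamma$-orbit of $\mathcal D$. For $d\in\Gamma d_0$, let $\kappa_d$ be the uniform probability measure on $\{g\in\Gamma\mid gd_0=d\}$. This set is finite by Lemma 3.1, and $\kappa_{fd}=f\kappa_d$. The probability measures $\xi_n=\sum_d\pi_n(d)\kappa_d$ on $\Gamma$ therefore satisfy
$$\|f\xi_n-\xi_n\|_1\le\|f\pi_n-\pi_n\|_1\to0$$
for every $f\in\Gamma$. This is Reiter's condition, so $\Gamma$ is amenable. ∎

*Remark 3.5.* The non-branching hypothesis is used only in Lemma 3.3. If $\mu$ merely has zero entropy, then a typical long word has one extension of conditional probability close to $1$, but it may have other, very rare, extensions. This is not enough for Lemma 3.2.

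## 4. Exponential stretching and substitutions

In this section $X$ is an arbitrary minimal shift. For a finite set $\mathcal F\subseteq\mathcal G$, the quantity from the introduction is
$$D_{\mathcal F}(n)=\sup\{\alpha_{f_n\cdots f_1}(y,1)\mid f_1,\dots,f_n\in\mathcal F,\ y\in Y\}.$$

### 4.1. Long words determined by short ones

The image of a segment under a long product of flow codes may depend on letters far away from that segment. We show that exponential stretching nevertheless forces a word of bounded length to determine arbitrarily long words. The choice of the time $k$ in the proof is in the spirit of Pliss's lemma [15].

**Lemma 4.1.** *Suppose that $\limsup D_{\mathcal F}(n)^{1/n}>1$. Then there is $\ell>0$ with the following property. For every $L>0$, there are $y\in Y$ and $g\in\mathcal G$ such that $g(z)$ agrees with $g(y)$ on $[-L,L]$ whenever $z$ agrees with $y$ on $[-\ell,\ell]$.*

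*Proof.* Let the integer $R\ge1$ be a radius for all the elements of $\mathcal F$, and let $K$ bound their slopes. Choose $\theta>1$ such that $D_{\mathcal F}(n)>\theta^{2n}$ for infinitely many $n$. Choose $j_0\ge1$ such that
$$4R\sum_{j\ge j_0}\theta^{-j}\le\frac12,\tag{4.1}$$
and set $\ell=K^{j_0}$.

Take a large $n$, maps $f_1,\dots,f_n\in\mathcal F$ and a point $y_0$ with $\alpha_{f_n\cdots f_1}(y_0,1)>\theta^{2n}$. Put $y_k=f_k\cdots f_1(y_0)$ and $h_k=\alpha_{f_{k+1}}(y_k,\cdot)$. For $0\le k\le n$, let $\omega_k$ be the measure on $\mathbb R$ which assigns to an interval $I$ the length of $h_{n-1}\circ\cdots\circ h_k(I)$. Thus $\omega_n$ is Lebesgue measure, and $\omega_{k+1}(h_k(I))=\omega_k(I)$.

Let $M$ be the supremum of $\theta^k\omega_k(I)$ over all $k\in\{0,\dots,n\}$ and all closed intervals $I$ of length $1$. It is finite, and $M>\theta^{2n}$. Fix $k$ and $I$ with $\theta^k\omega_k(I)\ge M/2$, and write $W=\omega_k(I)$ and $N=n-k$. Then
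$$\theta^nK^N\ge\theta^kW\ge\theta^{2n}/2,$$
so $N\to\infty$ as $n\to\infty$. We may assume that $N>j_0$. By the definition of $M$, every interval $I'$ of length $1$ satisfies
$$\omega_{k+j}(I')\le2\theta^{-j}W\qquad(0\le j\le N).\tag{4.2}$$

We now follow the images of $I$, discarding at each step the part which could be influenced from outside. Start with
$$I_{j_0}=h_{k+j_0-1}\circ\cdots\circ h_k(I).$$
This interval has length at most $\ell$, and $\omega_{k+j_0}(I_{j_0})=W$. For $j_0\le j<N$, let
$$I_j^-=\{t\mid[t-R,t+R]\subseteq I_j\},\qquad I_{j+1}=h_{k+j}(I_j^-).$$
The set $I_j\setminus I_j^-$ is covered by $2R$ intervals of length $1$. Hence (4.2) gives
$$\omega_{k+j+1}(I_{j+1})\ge\omega_{k+j}(I_j)-4R\theta^{-j}W.$$
By (4.1), it follows that $\omega_n(I_N)\ge W/2$. In particular none of these intervals is empty. Applying (4.2) once more gives $W/2\le2\theta^{-N}W(|I_N|+1)$, that is,
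$$|I_N|\ge\theta^N/4-1.$$
For $n$ large enough, we therefore have $|I_N|\ge2L$.

Let $p_N$ be the midpoint of $I_N$. Define $p_j\in I_j^-$ backwards by $h_{k+j}(p_j)=p_{j+1}$, and put $v_j=y_{k+j}+p_j$. Then $f_{k+j+1}(v_j)=v_{j+1}$. By Lemma 2.1, if $z$ agrees with $v_j$ on $I_j-p_j$, then $f_{k+j+1}(z)$ agrees with $v_{j+1}$ on $I_{j+1}-p_{j+1}$.

Since $I_{j_0}-p_{j_0}\subseteq[-\ell,\ell]$ and $I_N-p_N\supseteq[-L,L]$, we may take $y=v_{j_0}$ and $g=f_n\cdots f_{k+j_0+1}$. ∎

### 4.2. Proof of the dichotomy

A minimal Cantor system is *self-induced* if it is conjugate to its induced system on some proper nonempty clopen subset. We use the following result.

**Theorem 4.2** (Durand, Ormes and Petite [8]). *An infinite minimal shift is self-induced if and only if it is conjugate to a primitive substitution shift.*

*Proof of Theorem 1.2.* (1) implies (2). Let $\ell$ be given by Lemma 4.1. For $y\in Y$, let $Z_y$ be the set of points which agree with $y$ on $[-\ell,\ell]$. The sets $Z_y$ are translates, by bounded amounts, of finitely many cylinders. Since $X$ is minimal and has no isolated point, there are $L_0>0$ and $L_1\ge\ell$ such that, for every $y$:

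- every orbit segment of length $L_0$ meets $Z_y$;
- the set $Z_y$ contains two points which do not agree on $[-L_1,L_1]$.

Apply Lemma 4.1 with $L=L_0+L_1$ to obtain $y$ and $g$, and set $Z=Z_y$. Choose $t\in[0,L_0]$ such that $g(y)+t\in Z$, and define $h\in\mathcal H$ by $h(z)=g(z)+t$.

For every $z\in Z$, the point $h(z)$ agrees with $h(y)$ on $[-L_1,L_1]$. As $h(y)\in Z$ and $L_1\ge\ell$, this gives $h(Z)\subseteq Z$. By the choice of $L_1$, it also gives $h(Z)\ne Z$.

The set $h(Z)$ is compact, and we claim that it is open in $Z$. Let $K$ bound the slopes of $g$, and let $V=Z+(-1/K,1/K)$, an open subset of $Y$. Every point of $h(V)$ has the form $h(z)+u$ with $z\in Z$ and $|u|<1$. Return times to $Z$ are integers, so such a point lies in $Z$ only when $u=0$. Thus $h(Z)=h(V)\cap Z$, proving the claim.

Let $S_Z$ be the first return map to $Z$. The system $(Z,S_Z)$ is flow equivalent to $X$, and coding by return words makes it a minimal shift. The map $h$ conjugates it to its induced system on the proper clopen subset $h(Z)$. By Theorem 4.2, it is conjugate to a primitive substitution shift.

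(2) implies (1). Conjugating by a flow code preserves regularity and changes $D_{\mathcal F}(n)$ by a bounded factor. We may therefore assume that $X$ is a primitive substitution shift. It has a unique invariant measure $\mu$, by Michel's theorem [13].

By Theorem 4.2, there is a flow code $f$ which maps $X$ onto a proper clopen subset $U\subseteq X$. For $x\in X$, the number $\alpha_f(x,1)$ is the return time of $f(x)$ to $U$. It is always at least $1$, and it is at least $2$ on a nonempty open set. Hence $\lambda_f(\mu)>1$. By (2.2), we get $D_{\{f\}}(n)\ge\lambda_{f^n}(\mu)=\lambda_f(\mu)^n$. ∎

## 5. Amenability of the mapping class group

Theorem 1.2 has the following consequence for the action on ergodic measures, again with no assumption on entropy.

**Proposition 5.1.** *Let $X$ be a minimal shift for which $\mathcal E$ is at most countable. For every nonempty finite symmetric set $\mathcal F\subseteq\mathcal G$, the operator*
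$$(Pw)(e)=\frac1{|\mathcal F|}\sum_{f\in\mathcal F}w(f^{-1}e)$$
*has norm $1$ on $\ell^2(\mathcal E)$.*

*Proof.* Clearly $\|P\|\le1$. If $X$ is flow equivalent to a primitive substitution shift, then $\mathcal E$ is a single point and there is nothing to prove. Otherwise $D(n)=D_{\mathcal F}(n)$ satisfies $\limsup D(n)^{1/n}\le1$, by Theorem 1.2.

Let $g$ be a product of $n$ elements of $\mathcal F$. Then so is $g^{-1}$, and (2.2) gives
$$D(n)^{-1}\le\lambda_g(\mu)\le D(n)\qquad(\mu\in\mathcal I).$$
Write the ergodic decomposition of $\mu$ as $\sum_{e\in\mathcal E}w_\mu(e)\,e$. The coefficient $w_\mu(e)$ is the $\mu$-measure of the set of generic points of $e$, so it is a Borel function of $\mu$. The map $\mu\mapsto g_*(g'\mu)$ is linear, hence
$$w_{g\mu}(e)=\frac{\lambda_g(g^{-1}e)}{\lambda_g(\mu)}\,w_\mu(g^{-1}e)\le D(n)^2\,w_\mu(g^{-1}e).\tag{5.1}$$

Since $\mathcal F$ acts continuously on the compact space $\mathcal I$, the Markov–Kakutani theorem provides a probability measure $\nu$ on $\mathcal I$ such that $\nu=|\mathcal F|^{-1}\sum_{f\in\mathcal F}f_*\nu$. Put $w(e)=\int w_\mu(e)\,d\nu(\mu)$. This is a probability vector on $\mathcal E$, so $\|w\|_2\le1$, and $w(e)>0$ for some $e$.

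Integrate (5.1) with respect to $\nu$, and average over the $|\mathcal F|^n$ products $g$. By the choice of $\nu$, the left side becomes $w(e)$. Thus
$$0<w(e)\le D(n)^2\,(P^nw)(e)\le D(n)^2\,\|P\|^n.$$
Taking $n$-th roots gives $\|P\|\ge1$. ∎

*Proof of Theorem 1.3.* If $\mathcal E$ is finite and contains a non-branching measure, then the stabilizer of this measure has finite index. It is amenable by Theorem 1.1, and hence so is $\mathcal M(X)$.

Suppose now that $\mathcal E$ is countable and consists of non-branching measures. It suffices to show that every finitely generated subgroup $\Gamma\le\mathcal M(X)$ is amenable. Choose a finite symmetric set $\mathcal F\subseteq\mathcal G$ whose image generates $\Gamma$.

The representation $\ell^2(\mathcal E)$ is a direct sum of representations $\ell^2(\Gamma/\Gamma_e)$, and every stabilizer $\Gamma_e$ is amenable by Theorem 1.1. The quasi-regular representation associated with an amenable subgroup is weakly contained in the regular representation [1, Appendices F and G]. Hence the operator of averaging over $\mathcal F$ has norm at least $\|P\|=1$ on $\ell^2(\Gamma)$. By Kesten's criterion [11], $\Gamma$ is amenable. ∎

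## 6. Examples

We end with two families to which Theorem 1.3 applies. In both, the conclusion requires no assumption on infinitesimals.

**Example 6.1.** Let $X$ be a minimal shift of finite topological rank. This means that it has a Bratteli–Vershik model with a bounded number of vertices at each level. Then $X$ has finitely many ergodic measures [2], and finitely many asymptotic components in each time direction [9].

The branching points therefore lie in countably many sets, each obtained by prescribing all the letters on a half-line. Such a set is null for every invariant measure, since the measures of cylinders tend to $0$ with their length in an aperiodic shift. Thus all ergodic measures are non-branching, and $\mathcal M(X)$ is amenable.

**Example 6.2.** A minimal shift is *regular almost automorphic* if it has a factor map onto a compact group rotation for which Haar almost every fiber is a single point. Such a shift is uniquely ergodic. Two points which coincide on a half-line have the same image in the rotation, so branching points lie in nontrivial fibers. The invariant measure is thus non-branching, and $\mathcal M(X)$ is amenable. This covers the regular Toeplitz shifts [6] and the tame minimal shifts [10].

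**Example 6.3.** Let $\varphi$ be a function with $\varphi(n)=o(n)$. We recall how to build a regular Toeplitz shift with $p(n)\ge2^{\varphi(n)}$ for all large $n$. Choose integers $N_0<N_1<\cdots$ such that $\varphi(n)\le2^{-k-1}n$ for $n\ge N_k$.

At stage $k\ge0$, we have a periodic, partially defined binary sequence whose holes have density $2^{-k}$. For every $n\le N_k$, some window of length $n$ contains at least $2^{-k}n$ holes. Pass to a large even multiple of the period, and do the following periodically:

- fill disjoint translates of these windows, by multiples of the old period, in all possible ways;
- fill the hole nearest to the origin;
- fill further holes until exactly half of the holes remain.

The limit is a regular Toeplitz sequence. For $N_{k-1}\le n\le N_k$, it has at least $2^{2^{-k}n}\ge2^{\varphi(n)}$ factors of length $n$. By Example 6.2, the mapping class group of its orbit closure is amenable.
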